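# Random walks with geodesic advice: sharp bounds on hitting times

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the geodesic-biased random walk, a walker at an excited vertex steps along a shortest path to a target, and elsewhere she moves to a uniformly random neighbour. We determine the logarithm of the worst-case expected hitting time up to an absolute constant factor, for every number of vertices $n$, number of excitations $k$ and degree bound $\Delta\ge3$. Without a degree bound the hitting time is $\exp\Theta(k^{3/5}n^{2/5})$. For fixed $k$ and $\Delta$ it is $n^{k(\Delta-1)+2-o(1)}$. This answers both questions of Beliayeu, Chmel, Narayanan and Petr. The main tool is an optimal Harnack inequality valid on every graph. For random advice, we prove the conjecture of Boczkowski, Feige, Korman and Rodeh that probabilistic following finds the target in linear expected time on every graph, and we find the sharp noise threshold.

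## 1. Introduction

All graphs are simple, connected and locally finite, and $d_x$ is the degree of $x$. Fix a target $b$. The *level* of $x$ is $r(x)=\operatorname{dist}(x,b)$. For each $x\ne b$, fix a neighbour $\pi(x)$ at level $r(x)-1$. We write $\tau_v$ for the hitting time of $v$. Constants, including those in $O,\Theta,\lesssim,\asymp$, are absolute unless stated otherwise.

### 1.1 Worst-case advice

Let $X\subseteq V\setminus\{b\}$ be a set of *excited* vertices. The *geodesic-biased walk* moves from $x\in X$ to $\pi(x)$, and from any other vertex to a uniformly random neighbour. Let $H(n,k,\Delta)$ be the maximum of $\mathbb E_a\tau_b$ over all graphs with at most $n$ vertices and maximum degree at most $\Delta$, and all $a,b,\pi,X$ with $|X|\le k$.

Simple random walk has hitting times $O(n^3)$. Beliayeu, Chmel, Narayanan and Petr [1] discovered that excitations can destroy this bound. They proved
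$$H(n,1,n)\gtrsim e^{n^{1/4}\log n/100},\qquad H(n,O(\sqrt n),3)\gtrsim e^{n^{1/4}/100}$$
for infinitely many $n$, and noted the general upper bound $e^{n\log n}$. To my knowledge these are the best previous bounds. They asked two questions:

1. What is the true order of the worst case?
2. Is there a polynomial bound when the degrees and the number of excitations are bounded?

**Theorem 1.** Let $n,\Delta\ge3$ and $1\le k\le n$, and put $D=\min\{\Delta,(n/k)^{2/5}\}$. Then
$$\log H(n,k,\Delta)\asymp\Phi:=kD\log\frac{2n}{kD^{5/2}}.$$

In particular:

| Excitations | Maximum degree | Worst-case hitting time |
|---|---|---|
| any number | $3$, or unrestricted | $\exp\Theta(n)$ |
| $1$ | unrestricted | $\exp\Theta(n^{2/5})$ |
| $k$ | unrestricted | $\exp\Theta(k^{3/5}n^{2/5})$ |
| $k$ | $3$ | $\exp\Theta(k\log(2n/k))$ |

So the second question has a positive answer. We also find the exact degree of the polynomial.

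**Theorem 2.** We have $H(n,k,\Delta)\le\Delta\,n^{k(\Delta-1)+2}$. For fixed $k\ge1$ and $\Delta\ge3$, and large $n$,
$$H(n,k,\Delta)\ge c_{k,\Delta}\,\frac{n^{k(\Delta-1)+2}}{(\log n)^{12k(\Delta-1)}},\qquad c_{k,\Delta}>0.$$

A function $h$ is *superharmonic* at $x$ if $\sum_{y\sim x}(h(y)-h(x))\le0$, and *harmonic* at $x$ if equality holds. The exponent $2/5$ comes from the following inequality, which needs no assumption on the graph.

**Theorem 3.** Let $h\ge0$ be superharmonic on the ball $B(b,R)$, and let $N=|B(b,R+1)|$. Then
$$\max_{B(b,R)}h\le\exp(CN^{2/5})\min_{B(b,R)}h.$$
This is optimal up to the value of $C$.

### 1.2 Random advice

The subject originates in navigation with random, permanently faulty advice [2, 3]. In that model each vertex $x\neq b$ holds a pointer, sampled once, independently of the other vertices. A sound vertex points to $\pi(x)$. A faulty vertex points to a uniformly random neighbour or, in the oblivious semi-adversarial variant, to a neighbour fixed in advance by an adversary. *Probabilistic following* with parameter $\lambda$ obeys the pointer with probability $\lambda$ at each step, and otherwise moves to a uniformly random neighbour.

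Linear hitting times at low noise were obtained for lines and grids by Fonio et al. [3]. Boczkowski, Feige, Korman and Rodeh [2] obtained them for trees with fault probability below $c/\Delta$, and showed that the order $1/\Delta$ is necessary. In the open problems of [2] they conjectured that fault probability below $c/\Delta$ suffices on every graph. We prove this with the optimal constant $c$.

Write $\mathbf E$ for expectation over both the environment and the walk. Let $\mathbb T_{\Delta,R}$ be the ball of radius $R$ in the $\Delta$-regular tree, with $b$ its centre and $a$ a leaf.

**Theorem 4.** On any finite or infinite graph, suppose each vertex $x$ is faulty with probability at most $c/d_x$, in either variant. If $c<3-2\sqrt2$, then probabilistic following with $\lambda=1/\sqrt2$ satisfies
$$\mathbf E_a\tau_b\le C(c)\operatorname{dist}(a,b).$$
For $c=1/16$ and $\lambda=3/4$, we have $\mathbf E_a\tau_b\le4\operatorname{dist}(a,b)$.

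Conversely, let $c>3-2\sqrt2$ and let $\Delta$ be large. On $\mathbb T_{\Delta,R}$, with fault probability $c/\Delta$ and uniformly random faulty pointers, $\mathbf E_a\tau_b$ is at least exponential in $R$ for every $\lambda$.

There is also an exact threshold for the geodesic-biased walk.

**Theorem 5.** Excite each vertex other than $b$ independently with probability $p\in(0,1)$. For $\Delta\geq 3$ put $\rho=(1-p)(\Delta-1)$.

1. If $\rho<1$, then $\mathbf E_a\tau_b\le\frac{1+\rho}{1-\rho}\operatorname{dist}(a,b)$ on every graph of maximum degree at most $\Delta$.
2. On $\mathbb T_{\Delta,R}$, the time $\mathbf E_a\tau_b$ is asymptotic to $\frac{1+\rho}{1-\rho}R$ if $\rho<1$, equals $R^2$ if $\rho=1$, and is at least $\rho^{R-1}$ if $\rho>1$.
3. For every $p$ there are $c(p)>0$ and graphs with $n\to\infty$ vertices on which $\mathbb E_a\tau_b\ge\exp(n^{c(p)})$ with probability tending to $1$ over the choice of $X$.

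Sections 2–4 prove Theorems 1–3. Section 5, which is independent of them, proves Theorems 4 and 5.

## 2. The Harnack inequality

If $h\ge0$ is superharmonic at $x$, then
$$h(y)\le d_x\,h(x)\qquad\text{for all }y\sim x.\tag{1}$$

Fix $h>0$, put $u=\log h$, and fix a path $v_0=b,v_1,\dots,v_L$ with $r(v_i)=i$. Let $U:[0,L]\to\mathbb R$ be the piecewise linear function with $U(i)=u(v_i)$.

For $j\in\mathbb Z$, a *$j$-crossing* is a closed interval on which $j\le U\le j+1$, with $U=j$ at one endpoint and $U=j+1$ at the other. It is *descending* if $U=j+1$ at the left endpoint. A *crossing family* is a set of $j$-crossings with distinct values of $j$ and disjoint interiors.

Suppose $h(v_0)\ge h(v_L)$, and rescale $h$ so that $U(L)=0$. Then there is a family of $\lfloor U(0)\rfloor$ descending crossings. Indeed, for $0\le j<\lfloor U(0)\rfloor$, take the interval that ends when $U$ first equals $j$ and starts at the last earlier time at which $U=j+1$. A symmetric statement holds if $h(v_0)\le h(v_L)$.

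Let $N\ge2$. An interval $[i_0,i_1]\subseteq[0,L]$ with integer endpoints is an *$N$-slab* if the set $W=\{x:i_0\le r(x)\le i_1\}$ has at most $N$ vertices, all of degree at most $N$, and $h$ is superharmonic on $W$.

**Lemma 6.** A crossing family inside an $N$-slab has $O(N^{2/5})$ members. For each $F\ge1$, only $O\big((N/F)^{2/5}+\log N\big)$ of them have length at least $F$.

We show that each $j$-crossing forces many vertices to have $u$ close to $j$. Step 1 below is a discrete form of Moser's logarithmic energy estimate [5], localised in the value of $u$.

**Proof.** For $j\in\mathbb Z$ put
$$\gamma_j(x)=e^{-|u(x)-j|/4},\qquad A_j=\sum_{x\in W}\gamma_j(x).$$
Summing a geometric series for each vertex gives
$$\sum_jA_j\lesssim N.\tag{2}$$

*Step 1: an energy estimate.* Fix $j$, and let $w_i=\sum_{r(x)=i}\gamma_j(x)$. Take numbers $\varphi_i\in(0,1]$, for $i_0\le i\le i_1$, with $\alpha_i:=|\log(\varphi_{i+1}/\varphi_i)|\le1$. Put $\psi(x)=\varphi_{r(x)}\gamma_j(x)$.

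For $x\in W$, superharmonicity and positivity give
$$\sum_{y\in W,\ y\sim x}\Big(\frac{h(y)}{h(x)}-1\Big)\le\#\{y\notin W:y\sim x\}.$$
The right side is at most $N$, and vanishes unless $r(x)\in\{i_0,i_1\}$. Multiply by $\psi(x)^2$ and sum over $x\in W$.

Consider an edge $xy$ in $W$, ordered so that $\delta=u(y)-u(x)\ge0$, and let $\eta=\log(\psi(y)/\psi(x))$. Its contribution to the left side is
$$\psi(x)^2(e^\delta-1)+\psi(y)^2(e^{-\delta}-1)=4\psi(x)\psi(y)\sinh(\delta/2)\sinh(\delta/2-\eta).$$
We have $\eta\le\delta/4+\alpha$, where $\alpha=\alpha_i$ if the edge joins levels $i$ and $i+1$, and $\alpha=0$ if it lies in one level. With $Q(\delta)=\sinh(\delta/2)\sinh(\delta/8)$,
$$\sinh(\delta/2)\sinh(\delta/4-\alpha)\ge Q(\delta)-C\alpha^2.$$
For $\delta\ge8\alpha$ this follows from monotonicity of $\sinh$. For $\delta<8\alpha\le8$, both products are $O(\alpha^2)$ in absolute value.

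Also $\varphi_i\varphi_{i+1}\alpha_i^2\le(\varphi_{i+1}-\varphi_i)^2$. Since the graph is simple, the sum of $\gamma_j(x)\gamma_j(y)$ over the edges between levels $i$ and $i+1$ is at most $w_iw_{i+1}$. Therefore
$$\sum_{xy\in E(W)}\psi(x)\psi(y)\,Q(|u(x)-u(y)|)\lesssim\sum_{i=i_0}^{i_1-1}(\varphi_{i+1}-\varphi_i)^2w_iw_{i+1}+N^2\max(\varphi_{i_0},\varphi_{i_1})^2.\tag{3}$$

*Step 2: the cost of one crossing.* Let $I$ be a $j$-crossing of length $\ell$ at distance at least $t$ from both ends of the slab. Suppose $t\ge C_0\log N$, where $C_0$ is a large constant. We claim that
$$A_j^2\gtrsim t^3(\ell^{-1}+\ell^{-5}).\tag{4}$$

Let $I'$ be the smallest interval with integer endpoints containing $I$, and set $\varphi=1$ on $I'$. Put $m=\lfloor t/4\rfloor$. On each side of $I'$, the slab contains at least $4m$ unit intervals $[i,i+1]$. Since $\sum_i(w_i+w_{i+1})\le2A_j$, at least $2m$ of them on each side satisfy $w_i+w_{i+1}\le A_j/m$. Call such intervals *thin*.

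Moving away from $I'$ in either direction, decrease $\varphi$ by $1/m$ across each of the first $m-1$ thin intervals, and halve it across each of the next $m$. Keep $\varphi$ constant across all other intervals. Consecutive values differ by a factor of at most $2$, we have $\sum_i(\varphi_{i+1}-\varphi_i)^2\le4/m$, and $\varphi_{i_0},\varphi_{i_1}\le2^{-m}$. So the right side of (3) is $O(A_j^2/m^3+N^24^{-m})$.

On the left side of (3), keep only the edges $v_iv_{i+1}$ with $[i,i+1]\subseteq I'$. On such an interval $U$ takes a value in $[j,j+1]$. Hence $|U(i)-j|+|U(i+1)-j|\le\delta+2$, where $\delta=|U(i+1)-U(i)|$. The edge contributes at least
$$e^{-1/2-\delta/4}Q(\delta)\gtrsim\delta^2+\delta^6.$$
By Jensen's inequality, the left side of (3) is therefore at least a constant times
$$\int_I\big(|U'|^2+|U'|^6\big)\ge\ell^{-1}+\ell^{-5}.$$
Since $\ell\le N$, the term $N^24^{-m}$ can be absorbed when $C_0$ is large. This proves (4).

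*Step 3: counting.* By (1), $|U'|\le\log N$ in the slab, so all crossings have length between $1/\log N$ and $N$. For $\ell\in\{2^i:i\in\mathbb Z\}$, let $M=M_\ell$ be the number of members of the family with length in $[\ell,2\ell)$. Put $t=M\ell/8$. By disjointness, at most $2(t/\ell+1)=M/4+2$ of these members are at distance less than $t$ from an end of the slab.

If $M\ge8$ and $t\ge C_0\log N$, then (4) applies to at least $M/2$ of them. By (2),
$$N\gtrsim M(M\ell)^{3/2}\max(\ell^{-1/2},\ell^{-5/2})=M^{5/2}\max(\ell,1/\ell).$$
Thus in all cases
$$M_\ell\lesssim\big(N\min(\ell,1/\ell)\big)^{2/5}+1+\frac{\log N}{\ell}.$$
Summing over $1/(2\log N)\le\ell\le N$ gives $O(N^{2/5}+\log^2N)=O(N^{2/5})$. Summing over $F/2\le\ell\le N$ gives the second assertion. ∎

**Proof of the inequality in Theorem 3.** Replacing $h$ by $h+\varepsilon$ and letting $\varepsilon\to0$, we may assume $h>0$. Take a geodesic from $b$ to any $y\in B(b,R)$. The whole interval $[0,L]$ is an $N$-slab, so Lemma 6 gives $|u(y)-u(b)|\lesssim N^{2/5}$. ∎

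Optimality is proved in Section 4.2.

## 3. Upper bounds on hitting times

### 3.1 The upper bound in Theorem 1

Put $N=2n/k$. Since $\log N=\log\frac{2n}{kD^{5/2}}+\frac52\log D$, we have
$$\log n\le k\log N\lesssim\Phi.$$
It suffices to prove that, for every $x\ne b$,
$$\mathbb P_{\pi(x)}(\tau_b<\tau_x)\ge e^{-O(\Phi)}.\tag{5}$$
Indeed, the walk steps from $x$ to $\pi(x)$ with probability at least $1/n$. So (5) bounds the expected number of visits to $x$ before $\tau_b$ by $ne^{O(\Phi)}$, and summing over $x$ gives $\mathbb E_a\tau_b\le e^{O(\Phi)}$.

Fix $x$, let $S=X\cup\{x\}$, and put $h(v)=\varepsilon+\mathbb P_v(\tau_b<\tau_x)$ with $\varepsilon>0$. This function is superharmonic outside $S$, including at $b$, where it is maximal. Take the geodesic with $v_L=\pi(x)$ and $v_{i-1}=\pi(v_i)$. If $v_i\in S$, then $v_i\in X\setminus\{x\}$, so $h(v_i)=h(v_{i-1})$. Hence
$$U(i-1)>U(i)\quad\Longrightarrow\quad v_i\notin S.\tag{6}$$
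Rescale $h$ and take a family of $M=\lfloor\log(h(b)/h(v_L))\rfloor$ descending crossings. We show that $M\lesssim\Phi$ uniformly in $\varepsilon$, which gives (5).

*Cutting into slabs.* Let $n_i$ be the number of vertices at levels $i-1$, $i$ and $i+1$. It bounds the degrees at level $i$. Put $P_i=n_0+\dots+n_i\le3n$ and $P_{-1}=0$. Mark $i\in\{0,\dots,L\}$ if level $i$ meets $S$, or if $(P_{i-1},P_i]$ contains a multiple of $N$.

There are $O(k)$ marked integers, and each maximal run of unmarked integers spans an $N$-slab. These $O(k)$ slabs cover all but $O(k)$ of the unit intervals $[i-1,i]$.

By (1) and (6), $U$ drops by at most $\log n_i\le\log N+n_i/N$ on $[i-1,i]$. So at most $2+\log N+n_i/N$ of our crossings meet $(i-1,i)$. Summing over the uncovered intervals shows that all but $O(k\log N)$ crossings lie inside slabs. Lemma 6 now gives
$$M\lesssim k\log N+kN^{2/5}.$$
This is $O(\Phi)$ when $D=(n/k)^{2/5}$.

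*Using the degree bound.* Suppose now that $D=\Delta$, and let $F=n/(k\Delta^{5/2})\ge1$. By the second part of Lemma 6, only $O(k\log N+k\Delta)=O(\Phi)$ crossings have length at least $F$. It remains to count the shorter ones.

There are $K\le(k+1)\Delta$ edges between $S$ and its complement. List their endpoints outside $S$, with repetitions, as $z_1,\dots,z_K$. If $v\notin S$, $y\sim v$ and $h(y)>h(v)$, then
$$h(y)-h(v)\le\sum_{\nu:\ h(z_\nu)\le h(v)}h(z_\nu).\tag{7}$$
To see this, sum the superharmonicity inequalities over $Y=\{z\notin S:h(z)\le h(v)\}$. Edges inside $Y$ cancel, leaving
$$\sum_{z\in Y,\ z'\notin Y,\ z'\sim z}\big(h(z')-h(z)\big)\le0.$$
A term is positive if $z'\notin S$, and is at least $-h(z)$ if $z'\in S$. One of the terms is $h(y)-h(v)$, so (7) follows.

A descending $j$-crossing of length less than $F$ overlaps a unit interval $[i-1,i]$ on which $U$ drops by at least $1/F$. Then $v_i\notin S$ by (6). Also $h(v_i)\le e^{j+1}$ and $h(v_{i-1})\ge e^j$, so
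$$h(v_{i-1})-h(v_i)\ge e^j(1-e^{-1/F})\ge e^j/(2F).$$
By (7),
$$\sum_{\nu:\ u(z_\nu)\le j+1}\min\{1,\,2Fe^{u(z_\nu)-j}\}\ge1.$$
When we sum the left side over all integers $j$, each $\nu$ contributes $O(\log2F)$. So there are $O(k\Delta\log2F)=O(\Phi)$ short crossings. ∎

### 3.2 The upper bound in Theorem 2

Let $H_0=\max_v\mathbb E_v\tau_b$, attained at $a$, and put $h(v)=H_0-\mathbb E_v\tau_b$. Then $h\ge0$, $h(a)=0$ and $h(b)=H_0$. Moreover,
$$\sum_{y\sim z}(h(y)-h(z))=d_z\quad(z\notin X\cup\{b\}),\qquad h(\pi(x))=h(x)+1\quad(x\in X).$$

There are $K\le k(\Delta-1)$ edges $xz$ with $x\in X$, $z\notin X$ and $z\ne\pi(x)$. Let $s_1\le\dots\le s_K$ be the corresponding values $h(z)$. Put $s_{K+1}=H_0$ and $J_i=\Delta n+s_1+\dots+s_i$. We claim that, for $0\le i\le K$,
$$h(v)<s_{i+1}\quad\Longrightarrow\quad h(\pi(v))-h(v)\le J_i.$$

This is clear if $v\in X$ or $h(\pi(v))\le h(v)$. Otherwise, sum the first identity over $Y=\{z\notin X:h(z)\le h(v)\}$, which does not contain $b$. We find that the sum of $h(z')-h(z)$, over edges from $z\in Y$ to $z'\notin Y$, is at most $\Delta|Y|$.

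A term can be negative only if $z'\in X$. In that case it equals $-1$ if $z=\pi(z')$. If $z\ne\pi(z')$, the edge is one of the first $i$ listed edges, and the term is at least $-h(z)$. Therefore
$$h(\pi(v))-h(v)\le\Delta|Y|+|X|+s_1+\dots+s_i\le J_i,$$
as claimed.

Now follow $a,\pi(a),\pi^2(a),\dots$ until $h$ is first at least $s_{i+1}$. This takes at most $n-1$ steps, so $s_{i+1}\le(n-1)J_i$, and hence $J_{i+1}\le nJ_i$. Thus $H_0\le J_{K+1}\le\Delta n^{K+2}$. ∎

## 4. Lower bounds

As in [1], we use side routes that carry the walker back to an excited vertex. These routes must be long, so that they create no shortcut to $b$. We make their electrical resistance small using few vertices.

### 4.1 Chains of blocks

A *block* consists of:

- a path $y_0,\dots,y_T$, called the *spine*;
- one excited vertex $x$, adjacent to $y_T$;
- further unexcited vertices that connect $x$ to some of $y_0,\dots,y_{T-1}$.

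We require that every path from $x$ to the spine that does not begin with the edge $xy_T$ has length at least $T+2$.

Take $k$ copies of a block, and join $y_T$ in each copy to $y_0$ in the next by an edge. Join $y_0$ in the first copy to $b$ by a path of length $L\geq 1$. Let $a$ be the vertex $y_T$ of the last copy, and attach a pendant path of length $L$ at $a$. The length requirement forces $\pi(x)=y_T$ in every block.

Let $h(v)=\mathbb P_v(\tau_b<\tau_a)$. Call $h(v)-h(v')$ the *current* from $v$ to its neighbour $v'$. Current is conserved at all unexcited vertices other than $a$ and $b$.

Within a block, put $f=h-h(y_T)$. Then $f(x)=f(y_T)=0$. Also $f\ge0$ on the block, because the walk can get from the block to $a$ only through $y_T$.

Let $I_{\rm in}$ be the current entering $y_0$ from outside the block, and let $I_{\rm out}$ be the current from $y_{T-1}$ to $y_T$. The edge $xy_T$ carries no current, so $I_{\rm out}$ for one block equals $I_{\rm in}$ for the next. In the first block $I_{\rm in}\le1/L$. In the last block $I_{\rm out}=h(y_{T-1})>0$.

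Suppose that $I_{\rm in}\ge\Gamma I_{\rm out}$ in every block. Then the walk from $a$ reaches $b$ before returning to $a$ with probability $h(y_{T-1})/3\le1/(3L\Gamma^k)$. So it visits $a$ at least $3L\Gamma^k$ times in expectation. With probability $1/3$, a visit is followed by an excursion into the pendant path, of mean duration $2L$. Hence
$$\mathbb E_a\tau_b\ge L^2\Gamma^k.\tag{8}$$

### 4.2 The lower bound in Theorem 1

Take integers $1\le m\le\Delta-1$ and $F\ge1$, and put $T=mF$ and $L=1$. Let $w$ be the largest power of two with $w^2\le m$. Let $s\geq 1$ be the least power of two with $sw^2\ge T$, so that $sw^2<2T$.

We build a two-terminal graph called a *drain*. Take $s$ disjoint copies of the graph with $T+1$ layers of $w$ vertices, in which consecutive layers are completely joined. At each of the two ends, make the $sw$ end vertices the leaves of a complete binary tree (a single vertex if $sw=1$). Join the root of each tree to a terminal by an edge.

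A drain has $O(swT)=O(m^{3/2}F^2)$ vertices and maximum degree at most $\max(3,2w)\le\Delta$. Its terminals are at distance at least $T+2$. The uniformly spread unit flow has energy at most $2+2+T/(sw^2)\le5$. By Thomson's principle, the effective resistance between the terminals is at most $5$.

Form a block by joining each of $y_0,y_F,\dots,y_{(m-1)F}$ to $x$ by its own drain. The resulting chain has maximum degree at most $\Delta$, and at most $C_1km^{5/2}F^2$ vertices for a constant $C_1\geq 1$.

Let $0\le j<m$, and let $I$ be the current leaving $y_{jF}$ along the spine towards $a$. Then $f(y_{jF})=f(y_{(j+1)F})+FI\ge FI$. The drain at $y_{jF}$ takes current at least $f(y_{jF})/5$. So the current arriving at $y_{jF}$ from the side of $b$ is at least $(1+F/5)I$. We may thus take $\Gamma=(1+F/5)^m$, and (8) gives
$$\mathbb E_a\tau_b\ge(1+F/5)^{km}.$$

If $n\ge C_1k$, choose
$$m=\Big\lfloor\min\Big\{\Delta-1,\Big(\frac n{C_1k}\Big)^{2/5}\Big\}\Big\rfloor,\qquad F=\Big\lfloor\Big(\frac n{C_1km^{5/2}}\Big)^{1/2}\Big\rfloor.$$
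Then $m\asymp D$ and $F^2\asymp n/(kD^{5/2})$, so $km\log(1+F/5)\asymp\Phi$.

If $n<C_1k$, then $\Phi\asymp n$. Use $\lfloor n/C_1\rfloor\le k$ blocks with $m=F=1$. If $n<C_1$, use instead the unexcited three-vertex path, which has hitting time $4$. This completes the proof of Theorem 1. ∎

**Optimality in Theorem 3.** Take $k=F=1$. The graph has $O(m^{5/2})$ vertices, and $h$ is superharmonic on $B(b,T)$. This ball contains $y_{T-1}$, and $0<h(y_{T-1})\le(5/6)^mh(b)$. ∎

### 4.3 The lower bound in Theorem 2

In this subsection constants may depend on $k$ and $\Delta$. Let $m=\Delta-1$, let $P\geq 2$ be a power of two, let $\ell\geq 1$ be an integer, and put $T=mP\ell$.

Call the vertices $y_{j\ell}$, for $0\le j<mP$, *contacts*. Split them into $m$ groups of $P$ consecutive contacts. For each group, take a complete binary tree with $P$ leaves. Join its root to $x$ by an edge, and match its leaves to the contacts of the group by disjoint paths of length $T$.

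This block has $O(P^2\ell)$ vertices, and the chain has maximum degree $\Delta$. Choose $L=\lfloor n/4\rfloor$, $P\asymp\log^3n$ and $\ell\asymp n/P^2$, so that the chain has at most $n$ vertices.

Fix a group, and number its contacts $1,\dots,P$ starting from the side of $a$. Let $f_j$ be the value of $f$ at contact $j$, and let $I_j$ be the current leaving it along the spine towards $a$. Let $I_{P+1}$ be the current arriving at contact $P$ from the side of $b$. By conservation, $J=I_{P+1}-I_1$ is the current from the root of the tree to $x$. So $J$ equals the value of $f$ at the root.

**Claim.** If $n$ is large and $I_1>0$, then $J\ge\ell I_1/(2P^2)$.

Suppose not. Applying (1) along the tree gives $f\le3^{\log_2P}J\le P^2J\le\ell I_1/2$ at every leaf. On the other hand, $f_1\ge\ell I_1$. By induction on $j$, we get $f_j\ge\ell I_1$ together with
$$I_{j+1}\ge I_j+\frac{f_j}{2T}\quad(j\le P),\qquad f_{j+1}=f_j+\ell I_{j+1}\ge f_j+\ell I_j\quad(j<P).$$
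Put $\kappa=(\ell/2T)^{1/2}=(2mP)^{-1/2}$ and $Z_j=I_j+\kappa f_j/\ell$. These inequalities give $Z_{j+1}\ge(1+\kappa)Z_j$ for $j<P$, and
$$I_{P+1}\ge\kappa Z_P\ge\kappa(1+\kappa)^{P-1}I_1.$$
Since $\kappa P\asymp\log^{3/2}n$, the right side exceeds $(n+1)I_1$ for large $n$. Then $J>nI_1$, a contradiction. This proves the claim.

Apply the claim to the groups in turn, starting from $a$, where the current is positive. We get $\Gamma=(\ell/2P^2)^{\Delta-1}$, and $\ell/P^2\asymp n/\log^{12}n$. Now (8) completes the proof of Theorem 2. ∎

## 5. Random advice

### 5.1 A general bound

Consider a walk that moves from $x\neq b$ according to a random probability distribution $\omega_x$ on the neighbours of $x$. The $\omega_x$ are independent, and are sampled once before the walk starts.

**Theorem 7.** Suppose that for each $x\ne b$ there are a deterministic distribution $\sigma_x$ with $\beta_x:=\sigma_x(\pi(x))>0$, and numbers $\theta_x\in(0,1]$ and $q_x\in[0,1]$, such that
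$$\mathbf P(\omega_x\ne\sigma_x)\le q_x,\qquad\omega_x\ge\theta_x\sigma_x\ \text{ coordinatewise},\qquad\frac{1-q_x}{\beta_x}+\frac{q_x}{\theta_x\beta_x}\le\mu.$$
If $\mu<2$, then $\mathbf E_a\tau_b\le\frac{\mu}{2-\mu}\operatorname{dist}(a,b)$.

The proof uses Kalikow's idea [4], introduced for walks on $\mathbb Z^d$, of averaging the local drift against the Green function. The constant $\mu/(2-\mu)$ has the form of the inverse speed in Solomon's one-dimensional formula [6].

**Proof.** Assume $a\ne b$. Let $\Lambda\subseteq V\setminus\{b\}$ be finite and contain $a$, and let $\tau$ be the exit time from $\Lambda$. Given $\omega$, let $g(x)$ be the expected number of visits to $x$ before $\tau$. Since $\omega_x(\pi(x))\ge\theta_x\beta_x>0$ for all $x$, these numbers are bounded uniformly in $\omega$.

The drift towards $b$ at $x$ is
$$\delta_x=r(x)-\sum_y\omega_x(y)r(y)\ge2\omega_x(\pi(x))-1.$$
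The expected total decrease of $r$ up to time $\tau$ is at most $r(a)$, so
$$\sum_{x\in\Lambda}g(x)\delta_x\le r(a).\tag{9}$$
We claim that, for every $x\in\Lambda$,
$$\mathbf E\big[g(x)\big(\omega_x(\pi(x))-1/\mu\big)\big]\ge0.\tag{10}$$

Fix $x$, and drop the subscript from $\beta,\theta,q$. If $\theta\beta\ge1/\mu$, then (10) is immediate. Assume $\theta\beta<1/\mu$, and note that $\beta\ge1/\mu$ by hypothesis.

Given $\omega$, let $\alpha=\mathbb P_a(\tau_x<\tau)$ and $f(y)=\mathbb P_y(\tau<\tau_x)$. Neither depends on $\omega_x$, and $f(\pi(x))$ is bounded away from zero uniformly in $\omega$. By the Markov property,
$$g(x)=\frac{\alpha}{\sum_y\omega_x(y)f(y)}.$$
Define $g_0$ by the same formula with $\sigma_x$ in place of $\omega_x$. Then $g_0$ is bounded and independent of $\omega_x$. We have $g(x)=g_0$ when $\omega_x=\sigma_x$, and $g(x)\le g_0/\theta$ always.

So the random variable in (10) equals $g_0(\beta-1/\mu)\ge0$ when $\omega_x=\sigma_x$. Otherwise it is at least the nonpositive quantity $(g_0/\theta)(\theta\beta-1/\mu)$. Its expectation is therefore at least
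$$\mathbf E[g_0]\Big((1-q)\Big(\beta-\frac1\mu\Big)+q\Big(\beta-\frac1{\theta\mu}\Big)\Big)=\mathbf E[g_0]\Big(\beta-\frac{1-q+q/\theta}{\mu}\Big)\ge0.$$
This proves (10).

By (10), $\mathbf E[g(x)\delta_x]\ge(2/\mu-1)\mathbf E[g(x)]$. Summing over $x$ and using (9) gives $(2/\mu-1)\mathbf E_a\tau\le r(a)$. Let $\Lambda$ increase to $V\setminus\{b\}$ and apply monotone convergence. ∎

**Comparison with the tree.** On $\mathbb T_{\Delta,R}$, suppose $\mathbf E[1/\omega_x(\pi(x))]=\mu<\infty$ at every non-leaf $x\ne b$. Given $\omega$, the expected time $t(x)$ to go from $x$ to $\pi(x)$ satisfies
$$\omega_x(\pi(x))\,t(x)=1+\sum_{y:\ \pi(y)=x}\omega_x(y)\,t(y).$$
Each $t(y)$ here is independent of $\omega_x$. So the mean $t_j$ of $t(x)$ at level $R-j$ satisfies
$$t_0=1,\qquad t_j=\mu+(\mu-1)t_{j-1},\qquad\mathbf E_a\tau_b=t_0+\dots+t_{R-1}.\tag{11}$$
This sum is asymptotic to $R\mu/(2-\mu)$ if $\mu<2$, equals $R^2$ if $\mu=2$, and is at least $(\mu-1)^{R-1}$ if $\mu>2$.

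### 5.2 Proof of Theorem 4

Let $\sigma_x$ be the transition law at $x$ when $x$ is sound. Then $\beta_x=\lambda+(1-\lambda)/d_x$. Whatever the pointer, each neighbour has probability at least $(1-\lambda)/d_x$. So we may define $\theta_x$ by $\theta_x\beta_x=(1-\lambda)/d_x$. With $q_x=c/d_x$, the hypotheses of Theorem 7 hold with
$$\mu=\frac1\lambda+\frac c{1-\lambda}.$$
For $\lambda=1/\sqrt2$, this is less than $2$ exactly when $c<3-2\sqrt2$. For $\lambda=3/4$ and $c=1/16$, it equals $19/12$, and $\mu/(2-\mu)=19/5<4$.

For the converse, a non-leaf vertex of $\mathbb T_{\Delta,R}$ points the wrong way with probability $q'=(c/\Delta)(1-1/\Delta)$. If $\lambda=1$ and $R\ge2$, the walk is trapped with positive probability. If $\lambda<1$, put $\beta=\lambda+(1-\lambda)/\Delta$. By Cauchy–Schwarz,
$$\mathbf E\frac1{\omega_x(\pi(x))}=\frac{1-q'}\beta+\frac{q'(\Delta-1)}{1-\beta}\ge\Big(\sqrt{1-q'}+\sqrt{q'(\Delta-1)}\Big)^2.$$
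The right side does not depend on $\lambda$, and tends to $(1+\sqrt c)^2>2$ as $\Delta\to\infty$. Now apply (11). ∎

### 5.3 Proof of Theorem 5

Let $\sigma_x$ be the point mass at $\pi(x)$, and take $\theta_x=1/d_x$ and $q_x=1-p$. Theorem 7 and (11), with $\mu=p+(1-p)\Delta=1+\rho$, give parts 1 and 2.

For part 3, let $R$ be large. Let $L$ be the least integer with $\max(p,1-p)^L\le R^{-2}$, and put $M=\lceil2R(1-p)^{-2L-1}\rceil$.

Start with a spine $b=v_0,v_1,\dots,v_R=a$. For each $1\le i\le R-2L$, add $L$ new vertices adjacent to $v_{i+2L}$, called the *collectors* of $i$. Join each of them to $v_i$ by $M$ new internally disjoint paths of length $2L+2$. The graph has $n=R^{O_p(1)}$ vertices. Under $\pi$, the collectors of $i$ point to $v_{i+2L}$, and the interior vertices of their paths point towards $v_i$.

By the union bound and Chernoff's inequality, with probability tending to $1$:

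- no $L$ consecutive spine vertices are all excited;
- every $1\le i\le R-2L$ has an excited collector;
- every collector has at least $R$ paths with no excited interior vertex.

Fix such a set $X$. A *round* starts at an unexcited spine vertex $v_i\ne b$. It runs until the walk reaches a different spine vertex and has then followed pointers to an unexcited spine vertex, possibly $b$. The last stage takes fewer than $L$ steps, so a round lowers the index by at most $3L$.

Suppose $i\le R-2L$, and consider an excursion from $v_i$ until the next visit to the spine. By gambler's ruin, it ends at $v_{i+2L}$ with probability at least $R/((2L+2)d_{v_i})$. It can end outside $\{v_i,v_{i+2L}\}$ only if its first step is to $v_{i\pm1}$ or to a collector, which has probability at most $(L+2)/d_{v_i}$. Hence a round raises the index by at least $L$ with probability $1-O(L^2/R)\ge15/16$.

Assign the value $Z=2^{(R-i)/L}$ to $v_i$. If $i\le R-2L$, the expected value after a round is at most $Z/2+8Z/16=Z$. If $i>R-2L$, the value after a round is at most $32$. The first round starts with $Z\le2$, and $Z=2^{R/L}$ at $b$. By optional stopping, the expected number of rounds is at least $(2^{R/L}-2)/32$. Since $L=O_p(\log R)$ and $n=R^{O_p(1)}$, this is at least $\exp(n^{c(p)})$ for some $c(p)>0$. ∎
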